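\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\uhr}{{\upharpoonright}}

\title{Arbitrarily slow DNR can be minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khan and Miller showed that for every oracle $X$ and every sufficiently fast order function $h$, some $\DNR^X_h$ function has minimal Turing degree. Liu proved that it is enough to have $h(n)/(\prod_{m<n}h(m))^k\to\infty$ for all $k$, and has recently reached linear bounds. These growth conditions pay for a loss of bushiness that increases with the number of nodes to be split. We give a short proof of Liu's theorem in which the loss is an absolute constant. The proof therefore works for every order function, which answers a question of Khan and Miller.
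\end{abstract}

\maketitle

\section{Introduction}

Khan and Miller \cite[Theorem 5.1]{KM} showed that for every oracle $X$, some computably bounded $\DNR^X$ function has minimal Turing degree. Their bound grows very fast, and they asked whether every order function can serve as the bound \cite[Question 5.11]{KM}. The main theorem of Liu \cite[Theorem 3.1]{Liu19} says that an order function $h$ can serve whenever
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\frac{h(n)}{\big(\prod_{m<n}h(m)\big)^k}=\infty\quad\text{for all }k.
\end{equation}
Recently Liu \cite{Liu26} lowered the bound to a linear one and obtained a real of minimal degree and effective Hausdorff dimension one. Slower bounds are left open there. We give a short proof of the main theorem of \cite{Liu19} that makes no use of \eqref{eq:growth}. Its conclusion thus holds for every order function (Theorem \ref{thm:main}). The other result of \cite{Liu19}, on Schnorr tests, is independent of this one and is not treated here.

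The central task in these constructions is to grow bushy trees over $j$ given nodes so that a given functional has incomparable outputs on different trees. This costs a factor in bushiness, which is exponential in $j$ in \cite{KM}, linear in \cite{Liu19}, and logarithmic in \cite[Section 2]{Liu26}. We simplify the argument in three places.
\begin{itemize}
\item There is a single case distinction: can the output be steered away from any one given real? This replaces the analysis of the output strings with big preimage in \cite{Liu19,Liu26}.
\item If it can, one application of the Borsuk--Ulam theorem gives a splitting for all the nodes at once, at a constant cost (Lemma \ref{lem:halve}). The forcing then needs no estimate on the number of nodes. The topology is only a shortcut, and Section \ref{sec:elementary} proves the same lemma from scratch.
\item A finite piece enters the splitting tree only after it has been pruned. So there is no set of abandoned nodes whose smallness must be verified, as there is in \cite{Liu19}.
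\end{itemize}

Bushy trees go back to Kumabe's construction of a $\DNR$ function of minimal degree, published in simplified form by Kumabe and Lewis \cite{KL}. Delayed splitting, and forcing with an effective tree that carries an arbitrary small bad set, come from \cite{KL,KM}. Our conditions are a stripped-down form of those in \cite{Liu19,Liu26}. The plan of finding one two-way splitting for all nodes and then iterating it appears in \cite[Lemma 2.11]{Liu26}, where a random partition is used. Describing the divisions of an interval by the points of a sphere is the standard device of consensus halving \cite{HR,AW,SS}. We close the introduction with notation and the two standard facts about bushy trees that we need.

\medskip
\noindent\textbf{Notations.}
An \emph{order function} is a computable, nondecreasing, unbounded $h\colon\omega\to\omega\setminus\{0,1\}$. Let $h^{<\omega}$ be the set of strings $\tau$ with $\tau(n)<h(n)$ for all $n<|\tau|$. A function $G$ is in $\DNR^X_h$ if $G(n)<h(n)$ for all $n$, and $G(n)\ne\Phi^X_n(n)$ whenever the latter converges. (The convention $G(n)\le h(n)$ of \cite{Liu19} amounts to replacing $h$ by $h+1$.)

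A \emph{tree over $\eta$} is a set $T$ of strings extending $\eta$ that contains $\eta$ and, with each $\tau$, all strings between $\eta$ and $\tau$. We call $\eta$ its \emph{stem}, and write $\ell(T)$ for its set of leaves and $[T]$ for its set of infinite paths. A \emph{child} of a string is an extension by one entry, and $[\eta]^\preceq$ is the set of all strings extending $\eta$.

We regard a Turing functional $\Psi$ as a computable monotone map $\tau\mapsto\Psi^\tau\in2^{<\omega}$. Then $\Psi^G=\bigcup_{\tau\prec G}\Psi^\tau$, and $\Psi^G$ is \emph{total} if it is infinite. Two sets of strings $A,B$ \emph{split} (for $\Psi$) if $\Psi^\alpha$ and $\Psi^\beta$ are incomparable for all $\alpha\in A$ and $\beta\in B$. The letters $g,p,q,r$ denote functions from $\omega$ to the positive integers.

\begin{definition}
A tree $T$ is \emph{$p$-bushy} if each $\tau\in T\setminus\ell(T)$ has at least $p(|\tau|)$ children in $T$. A set $A$ is \emph{$p$-big over $\eta$} if there is a finite $p$-bushy tree $F$ over $\eta$ with $\ell(F)\subseteq A$. Such an $F$ is a \emph{witness}. If there is none, $A$ is \emph{$p$-small over $\eta$}.
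\end{definition}

Attaching $p$-bushy trees to the leaves of a $p$-bushy tree gives a $p$-bushy tree. If $\eta$ and all members of $A$ lie in a tree $T$, then so does every witness.

\begin{lemma}\label{lem:small}
Let $A$ be $p$-small over $\eta$.
\begin{enumerate}
\item We have $\eta\notin A$, and $A$ is $p$-big over fewer than $p(|\eta|)$ children of $\eta$.
\item If $B$ is $q$-small over $\eta$, then $A\cup B$ is $(p+q)$-small over $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta\in A$, then $\{\eta\}$ is a witness. Witnesses over $p(|\eta|)$ children, together with $\eta$, would also form a witness.

(2) Let $F$ be a finite $(p+q)$-bushy tree over $\eta$. If $A$ is $p$-small and $B$ is $q$-small over a non-leaf of $F$, then by (1) the same holds over one of its children in $F$. Starting from $\eta$ we reach a leaf with this property, and by (1) it is not in $A\cup B$.
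\end{proof}

\section{A slow growing $\DNR_h$ of minimal degree}

\begin{theorem}\label{thm:main}
For every order function $h$ and every oracle $X$, there is a $G\in\DNR^X_h$ of minimal Turing degree.
\end{theorem}

Fix $h$. A \emph{condition} is a pair $(T,S)$ of trees $S\subseteq T\subseteq h^{<\omega}$ with a common stem such that $T$ is c.e.\ and, for some computable $p,q$ with $p/q\to\infty$, every $\tau\in S$ satisfies:
\begin{enumerate}
\item $\tau$ has at least $p(|\tau|)$ children in $T$;
\item at most $q(|\tau|)$ of them lie outside $S$, and $q(|\tau|)<p(|\tau|)$.
\end{enumerate}
We call $p,q$ \emph{parameters} of the condition. The tree $S$ may be arbitrarily complicated. It has no leaf, so $[S]$ is a nonempty compact set. Item (2) shows that for every $g$ and every $(g+q)$-bushy tree $F\subseteq T$ over a node of $S$,
\begin{equation}\label{eq:prune}
F\cap S\text{ is $g$-bushy and }\ell(F\cap S)\subseteq\ell(F).
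\end{equation}

A condition $(T',S')$ \emph{extends} $(T,S)$ if $T'\subseteq T$ and $S'\subseteq S$. For each functional $\Psi$ we have the requirement
\[
\mathcal R_\Psi:\quad\text{if $\Psi^G$ is total, then it is computable or it computes $G$.}
\]
The condition $(T,S)$ \emph{forces} $\mathcal R_\Psi$ if every $G\in[S]$ satisfies it. Fix $\Psi$, and for $Y\in2^\omega$ let
\[
D_Y=\{\tau:\Psi^\tau\text{ is not an initial segment of }Y\}.
\]
This set is closed under extension.

\subsection{Split many trees at a constant cost}

We use the Borsuk--Ulam theorem \cite{Borsuk} in its usual form: if $\mathbb S^m$ is the unit sphere of $\mathbb R^{m+1}$ and $f\colon\mathbb S^m\to\mathbb R^m$ is continuous, then $f(x)=f(-x)$ for some $x$.

\begin{lemma}\label{lem:halve}
Let $S$ be a tree such that $D_Y\cap S$ is $3g$-big over $\eta$ for all $\eta\in S$ and $Y\in2^\omega$. For every nonempty finite $L\subseteq S$, there are two subsets of $S$ that split and are both $g$-big over every member of $L$.
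\end{lemma}

\begin{remark}
View outputs as points of $[0,1]$. Each member of $L$ judges a part of $[0,1]$ by the bushiness of its preimage. The hypothesis says that finitely many points can always be avoided, so cutting the interval costs nothing. We look for a division into two parts, both of which all members of $L$ find large.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:halve}]
By attaching witnesses for one real after another, we see that for every finite $P\subseteq2^\omega$,
\begin{equation}\label{eq:avoid}
S\cap\bigcap_{Y\in P}D_Y\text{ is $3g$-big over every }\eta\in S.
\end{equation}

Write $L=\{\eta_1,\dots,\eta_m\}$. Let $I_\tau\subseteq[0,1]$ be the closed interval of numbers that have a binary expansion extending $\Psi^\tau$. A point $x=(x_0,\dots,x_m)\in\mathbb S^m$ determines cut points $0=c_0\le\dots\le c_{m+1}=1$ by $c_{k+1}=c_k+x_k^2$. Put
\[
A_x=\{\tau\in S: I_\tau\subseteq(c_k,c_{k+1})\text{ for some $k$ with }x_k>0\}.
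\]
The points $x$ and $-x$ have the same cut points and select disjoint intervals. Comparable outputs have nested intervals $I_\tau$, so $A_x$ and $A_{-x}$ split. For $1\le i\le m$ let
\[
O_i=\{x\in\mathbb S^m: A_x\text{ is $g$-big over }\eta_i\}.
\]
This set is open, because a witness has finitely many leaves $\tau$ and each statement $\tau\in A_x$ is given by strict inequalities in $x$.

Moreover, for every $x$, one of $x,-x$ lies in $O_i$. Indeed, let $P$ be the finite set of all binary expansions of the cut points of $x$. If $\tau$ belongs to the set in \eqref{eq:avoid}, then $I_\tau$ contains no cut point. It thus lies in some $(c_k,c_{k+1})$, where necessarily $x_k\neq0$, and so $\tau\in A_x\cup A_{-x}$. Hence $A_x\cup A_{-x}$ is $2g$-big over $\eta_i$. By Lemma \ref{lem:small}(2), one of $A_x,A_{-x}$ is $g$-big over $\eta_i$.

Let $f_i(x)$ be the distance from $x$ to $\mathbb S^m\setminus O_i$, or $1$ if that set is empty. Then $f_i$ is continuous, and is positive exactly on $O_i$. By the Borsuk--Ulam theorem there is an $x$ with $f_i(x)=f_i(-x)$ for all $i$. For each $i$, one of these two numbers is positive, so both are. Thus $A_x$ and $A_{-x}$ are as required.
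\end{proof}

\begin{lemma}\label{lem:split}
Let $S$ and $g$ be as in Lemma \ref{lem:halve}. Any finite $g$-bushy trees $F_1,\dots,F_j\subseteq S$ can be extended at their leaves to finite $g$-bushy subtrees of $S$ whose sets of leaves split pairwise.
\end{lemma}

\begin{proof}
Given $i\ne k$, apply Lemma \ref{lem:halve} to $L=\ell(F_i)\cup\ell(F_k)$. Attach witnesses for the first set to the leaves of $F_i$, and witnesses for the second set to the leaves of $F_k$. The new sets of leaves split, and both trees are still $g$-bushy. Splitting persists when leaves are extended, so we can treat the pairs $i,k$ one after another.
\end{proof}

\subsection{Force the requirements}

\begin{lemma}\label{lem:dense}
Each condition has an extension that forces $\mathcal R_\Psi$.
\end{lemma}

\begin{proof}
Let $(T,S)$ be a condition with parameters $p,q$, and let $r=\lceil\sqrt{pq}\,\rceil$. Then $r/q\to\infty$ and $p/r\to\infty$. Restricting both trees to the extensions of a long enough node of $S$, we may assume that
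\[
q(n)<r(n)\quad\text{and}\quad15r(n)<p(n)\qquad\text{for all }n\ge|\sigma|,
\]
where $\sigma$ is the stem.

\medskip
\textbf{Case 1.} For some $\eta\in S$ and $Y\in2^\omega$, the set $D_Y\cap T$ is $7r$-small over $\eta$.

For $\rho\in2^{<\omega}$ let $C_\rho=\{\tau\in T:\rho\preceq\Psi^\tau\}$. The set
\[
W=\{\rho: C_\rho\text{ is $7r$-big over }\eta\}
\]
is c.e. It contains only initial segments of $Y$, since $C_\rho\subseteq D_Y\cap T$ for every other $\rho$. If $W$ contains all of them, then $Y$ is computable, and we put $B=D_Y\cap T$. Otherwise we choose $\rho\prec Y$ outside $W$ and put $B=(D_Y\cap T)\cup C_\rho$. Either way, $B$ is $14r$-small over $\eta$ by Lemma \ref{lem:small}(2). Let $T'=T\cap[\eta]^\preceq$ and
\[
S'=\{\tau\in S\cap T': B\text{ is $14r$-small over every $\tau'$ with }\eta\preceq\tau'\preceq\tau\}.
\]
By Lemma \ref{lem:small}(1), $S'$ is disjoint from $B$, and $(T',S')$ is a condition with parameters $p$ and $q+14r$. Every $G\in[S']$ has $\Psi^G\preceq Y$. With the first choice of $B$, $Y$ is computable. With the second, $\Psi^G$ is shorter than $\rho$. So $(T',S')$ forces $\mathcal R_\Psi$.

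\medskip
\textbf{Case 2.} Case 1 fails.

By \eqref{eq:prune}, $D_Y\cap S$ is $6r$-big over $\eta$ for all $\eta\in S$ and $Y\in2^\omega$. So Lemma \ref{lem:split} applies with $g=2r$.

A \emph{block over $\eta$} is a finite $2r$-bushy tree $F\subseteq T$ over $\eta$ with $F\ne\{\eta\}$. Every $\eta\in S$ has a block inside $S$, consisting of $\eta$ and its children in $S$.

We enumerate a tree $T'$, assigning blocks to some nodes along the way. Begin by assigning any block $F_\sigma$ to $\sigma$. Whenever a block $F_\eta$ is assigned to a node $\eta$, start a search for
\begin{enumerate}
\item[(a)] an $r$-bushy tree $E_\eta\subseteq F_\eta$ over $\eta$ with $\ell(E_\eta)\subseteq\ell(F_\eta)$, together with
\item[(b)] a block $F_\tau$ over each $\tau\in\ell(E_\eta)$, such that the sets $\ell(F_\tau)$ split pairwise.
\end{enumerate}
When the first solution appears, stop this search, enumerate $E_\eta$ into $T'$, and assign $F_\tau$ to $\tau$ for each $\tau\in\ell(E_\eta)$. The searches run in parallel, and they are effective because $T$ is c.e. The leaves of $E_\eta$ are pairwise incomparable proper extensions of $\eta$. Hence no node is assigned two blocks, and $T'$ consists of the trees $E_\eta$, each one other than $E_\sigma$ attached at a leaf of an earlier one.

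\emph{A search started at a node $\eta\in S$ succeeds.} By \eqref{eq:prune}, the tree $F_\eta\cap S$ satisfies (a). Its leaves are in $S$, so each has a block inside $S$. Lemma \ref{lem:split} extends these to blocks satisfying (b). (The search may of course find a different solution first.)

In particular $E_\sigma$ is defined, so $T'\subseteq T$ is a c.e.\ tree over $\sigma$. Let $S'=S\cap T'$. Every $\tau\in S'$ is a non-leaf of some $E_\eta$, for if it enters $T'$ as a leaf, then the search started at $\tau$ succeeds and $\tau$ is a non-leaf of $E_\tau$. So $\tau$ has at least $r(|\tau|)$ children in $T'$, and at most $q(|\tau|)$ of them lie outside $S'$. Thus $(T',S')$ is a condition with parameters $r,q$.

Finally, let $G\in[S']$ with $\Psi^G$ total. Then $G$ passes through nodes $\sigma=\eta_0\prec\eta_1\prec\cdots$ with $\eta_{n+1}\in\ell(E_{\eta_n})$. Given $\eta_n$, run the construction until $E_{\eta_n}$ and the blocks over its leaves appear. By (a), $\eta_{n+2}$ is a leaf of $F_{\eta_{n+1}}$. So by (b), $\eta_{n+1}$ is the unique $\tau\in\ell(E_{\eta_n})$ such that $\Psi^\lambda\prec\Psi^G$ for some $\lambda\in\ell(F_\tau)$. Hence $\Psi^G$ computes the sequence $(\eta_n)$, and with it $G$.
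\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_0=h^{<\omega}$, and let $S_0$ be the set of $\tau\in T_0$ such that $\tau(n)\ne\Phi^X_n(n)$ whenever $n<|\tau|$ and $\Phi^X_n(n)$ converges. Then $(T_0,S_0)$ is a condition with parameters $h$ and $1$. By Lemma \ref{lem:dense}, there is a sequence of conditions $(T_e,S_e)$, each extending the one before, such that every requirement is forced by one of them. By compactness there is a $G\in\bigcap_e[S_e]$. It belongs to $\DNR^X_h$, so it is not computable. Every set that it computes is computable or computes $G$. Hence $G$ has minimal degree.
\end{proof}

\begin{remark}
The values $\Phi^X_n(n)$ can be replaced by the values of an arbitrary function. The resulting $G$ is then computable or of minimal degree. This gives a negative answer to \cite[Question 1.4]{Liu26}.
\end{remark}

\section{Avoid the Borsuk--Ulam theorem}\label{sec:elementary}

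The proof of Theorem \ref{thm:main} is complete. For readers who prefer to assume no topology, we give a second proof of Lemma \ref{lem:halve}. It rests on a weak form of known bounds on families with restricted triple unions; see Frankl \cite{Frankl}. The induction resembles the one for Talagrand's inequality on control by several points \cite{Tal}. For a family $\mathcal A$ of subsets of a finite set $\Omega$, let $\mu(\mathcal A)=|\mathcal A|/2^{|\Omega|}$ be its \emph{density}.

\begin{lemma}\label{lem:cover}
Let $\mathcal A,\mathcal B,\mathcal C$ be families of subsets of a finite set $\Omega$, each closed under taking subsets. Let $t\in\omega$ and suppose that $\mu(\mathcal A)\mu(\mathcal B)\mu(\mathcal C)\ge2^{-t}$. Then some $A\in\mathcal A$, $B\in\mathcal B$, $C\in\mathcal C$ together cover all but at most $t$ points of $\Omega$.
\end{lemma}

\begin{proof}
We use induction on $|\Omega|$, the empty case being trivial. Fix $z\in\Omega$. Let $\mathcal A_0$ and $\mathcal A_1$ consist of the sets $A\subseteq\Omega\setminus\{z\}$ with $A\in\mathcal A$ and with $A\cup\{z\}\in\mathcal A$, respectively. Since $\mathcal A_1\subseteq\mathcal A_0$, their densities over $\Omega\setminus\{z\}$ are $(1+a)\mu(\mathcal A)$ and $(1-a)\mu(\mathcal A)$ for some $a\ge0$. Define $\mathcal B_0,b$ and $\mathcal C_0,c$ in the same way. By symmetry assume $a\le b,c$.

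If $a\le1/2$, then $(1-a)(1+b)(1+c)\ge(1-a)(1+a)^2\ge1$. Apply the induction hypothesis to $\mathcal A_1,\mathcal B_0,\mathcal C_0$ and add $z$ to the first set.

If $a>1/2$, the densities of $\mathcal A_0,\mathcal B_0,\mathcal C_0$ have product at least $2^{1-t}$, and in particular $t\ge1$. Apply the induction hypothesis to them with $t-1$, and leave $z$ uncovered.
\end{proof}

\begin{proof}[Second proof of Lemma \ref{lem:halve}]
As before, we have \eqref{eq:avoid}. For $V\subseteq2^n$, let $A_V$ be the set of $\tau\in S$ such that $\Psi^\tau$ extends a member of $V$. The sets $A_V$ and $A_{2^n\setminus V}$ split. If the lemma fails, then for all $n$ and $V$, one of them is $g$-small over some member of $L$. So for each $n$ there is an $\eta_n\in L$ such that the family
\[
\{V\subseteq2^n: A_V\text{ is $g$-small over }\eta_n\}
\]
has density at least $1/(2|L|)$. Fix $t$ with $2^t\ge(2|L|)^3$. By Lemma \ref{lem:cover}, three members of this family cover all but at most $t$ strings of length $n$. Choose reals $Y_{n,1},\dots,Y_{n,t}$ so that every uncovered string is an initial segment of one of them. By Lemma \ref{lem:small}(2), the set
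\[
B_n=\{\tau\in S:|\Psi^\tau|\ge n\text{ and }\Psi^\tau\uhr n\ne Y_{n,i}\uhr n\text{ for all }i\}
\]
is $3g$-small over $\eta_n$.

Pass to a subsequence along which $\eta_n$ is a fixed node $\eta$ and each $Y_{n,i}$ converges to a real $Y_i$. Let $F$ be a witness over $\eta$ for \eqref{eq:avoid} with $P=\{Y_1,\dots,Y_t\}$. For a large enough $n$ in the subsequence, the output of every leaf of $F$ disagrees with every $Y_{n,i}$ at a position below $n$. To each leaf of $F$ attach a witness for \eqref{eq:avoid} with $P=\{\rho0^\omega:\rho\in2^n\}$. The new leaves have outputs longer than $n$, so they lie in $B_n$. Thus $B_n$ is $3g$-big over $\eta_n$, a contradiction.
\end{proof}

\end{document}
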